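# Sparsest maximal 2-planar graphs have exactly 2n edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann and Reddy proved that every maximal 2-planar graph on $n\ge5$ vertices has at least $2n$ edges. By a computer search, they showed that this is tight up to an additive constant of several hundred. We prove, without a computer, that the minimum is exactly $2n$ for every sufficiently large $n$. We also show that the corresponding minimum for maximal $k$-planar graphs lies between $4n/3$ and $3n/2+O(\sqrt n)$ for $k=3$, and equals $n+O_k(\sqrt n)$ for every $k\ge4$.

## 1. Introduction

A drawing is *$k$-plane* if every edge has at most $k$ crossings. A simple graph is *$k$-planar* if it has such a drawing. It is *maximal $k$-planar* if, in addition, adding any edge produces a graph with no $k$-plane drawing. Let $m_k(n)$ be the minimum number of edges of a maximal $k$-planar graph on $n$ vertices.

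**Previous results.** Auer, Brandenburg, Gleißner and Hanauer [1] gave maximal 2-planar graphs with about $2.63n$ edges. Hoffmann and Reddy [3] proved
$$2n\le m_2(n)\le 2n+467\qquad(n\ge5),$$
with $350$ in place of $467$ for infinitely many $n$. Their upper bound relies on a computer enumeration of drawings.

Hoffmann, Reddy and Wang [4] constructed maximal 3-planar graphs with $2.375n+O(1)$ edges. Every maximal $k$-planar graph is connected [3, Appendix A], so $m_k(n)\ge n-1$. I know of no better published lower bound for $k\ge3$, and of no sparse constructions for $k\ge4$. Sparse saturated *drawings* are well understood for $k\ge4$ [2], but they give no upper bounds on $m_k(n)$, because maximality of a graph concerns all its drawings.

**New results.** The main result removes the additive gap in [3].

**Theorem 1.** For every sufficiently large $n$, we have $m_2(n)=2n$. Moreover, for every sufficiently large odd $h$ there is a 4-regular maximal 2-planar graph on $h(h-1)$ vertices.

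Some restriction on $n$ is necessary: $K_6$ is 2-planar, so $m_2(6)=15$. Our threshold is very large, and we do not compute it.

**Theorem 2.** For every fixed $k\ge4$, we have $n-1\le m_k(n)\le n+O_k(\sqrt n)$.

**Theorem 3.** For $n\ge4$, we have $\frac43n\le m_3(n)\le\frac32n+O(\sqrt n)$.

Thus the leading coefficient is determined for every $k\ge2$ except $k=3$, where it remains open.

Our graphs for Theorem 1 use the braided cylinder of [3], with growing circumference and with no gadgets at its ends. They contain $h$ disjoint cycles that have just enough edges to cross pairwise twice. A theorem of Pach, Rubin and Tardos forces almost all pairs of these cycles to cross in any 2-plane drawing. Parity arguments then upgrade this approximate statement to an exact one.

**Conventions.** We draw on the sphere. Edges are simple curves, all intersections other than common endpoints are proper crossings, and no three edges cross at one point. Adjacent edges may cross, and two edges may cross repeatedly.

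The complement of a drawn cycle $C$, possibly self-crossing, has a checkerboard colouring. We call its two colour classes the *sides* of $C$. A path vertex-disjoint from $C$ has its ends on different sides exactly when it crosses $C$ an odd number of times. In particular, two vertex-disjoint cycles cross an even number of times.

## 2. Adjacent subgraphs usually cross

Two curves *touch* if they have exactly one common point and do not cross there. We use the following result.

**Theorem A** (Pach, Rubin and Tardos [6, Theorem 4]). There is an absolute constant $c>0$ with the following property. Consider $N$ Jordan arcs, no three through one point and no two sharing infinitely many points. Suppose they have $X$ intersection points, of which $T$ are touching points. If $T/N$ is sufficiently large, then
$$X\ge cT\,(\log\log(T/N))^{1/504}.$$

**Lemma 4.** Consider a 2-plane drawing of a graph with at most $2h^2$ edges, and vertex-disjoint connected subgraphs $Q_1,\dots,Q_h$. The number of pairs $Q_s,Q_t$ that are joined by an edge but do not cross is $o(h^2)$, uniformly over all these choices.

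*Proof.* Suppose there are at least $\varepsilon h^2$ such pairs, and choose a joining edge for each. Each chosen edge crosses at most two others, so we can keep at least a third of them with no two crossing.

Shorten the kept edge of a pair $Q_s,Q_t$ to an arc from $Q_s$ to $Q_t$ whose interior avoids both. This arc meets at most two other subgraphs $Q_i$.

Select each $Q_i$ independently with probability $1/2$. An arc *survives* if the two subgraphs it joins are selected and no other subgraph it meets is selected. This has probability at least $1/16$. Fix a selection with at least $\varepsilon h^2/48$ surviving arcs.

Attach to each selected $Q_s$ its half of each incident surviving arc. The resulting point set is a connected plane graph, with self-crossings regarded as nodes. Turn it into a tree by deleting tiny subarcs away from all nodes and crossings. The two trees of a surviving arc meet only at its midpoint, which is a leaf of both.

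Replace each tree by a simple closed curve running closely around it and passing through its midpoint leaves. Delete a tiny piece to make this curve a Jordan arc. Each surviving arc now gives a touching, and each crossing between two trees gives four intersection points.

The original drawing has at most $2h^2$ crossings. Hence $N\le h$, $T\ge\varepsilon h^2/48$ and $X\le9h^2$. For large $h$ this contradicts Theorem A. ∎

## 3. The construction for k = 2

Let $h=2r+1$ be large. Write $[a,b]$ for the cyclic interval $\{a,a+1,\dots,b\}\subseteq\mathbb Z_h$, and $\operatorname{dist}$ for cyclic distance in $\mathbb Z_h$.

The graph $G_h$ has vertices $u(s,j)$ and $d(s,j)$ for $s\in\mathbb Z_h$ and $1\le j\le r$. Each vertex $v$ carries two intervals $I(v)\subset J(v)$, of sizes $2j-1$ and $2j$:

| $v$ | $I(v)$ | $J(v)$ |
|---|---|---|
| $u(s,j)$ | $[s+1,\,s+2j-1]$ | $I(v)\cup\{s\}$ |
| $d(s,j)$ | $[s-2j+1,\,s-1]$ | $I(v)\cup\{s\}$ |

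The edges form two families of cycles.

* The *wire* $C_s$ is the cycle $u(s,1),\dots,u(s,r),d(s,r),\dots,d(s,1)$. It has $h-1$ edges.
* The *row* $R_j$ is the cycle $\dots,u(s,j),d(s+2j,j),u(s+1,j),\dots$. It has $2h$ edges.

Thus $u(s,j)$ has row neighbours $d(s+2j-1,j)$ and $d(s+2j,j)$. Every row edge joins two different wires. So $G_h$ is a simple 4-regular graph on $h(h-1)$ vertices.

Two vertices are joined by a row edge exactly when they have the same $I$ or the same $J$. Each of the $h(h-1)$ nonempty proper intervals $K$ gives exactly one row edge $e_K$ in this way.

For a set $\mathcal K$ of such intervals, obtain $G_h(\mathcal K)$ by adding, for each $K\in\mathcal K$, a new vertex $z_K$ adjacent to the two ends of $e_K$. (These are *hermits* in the terminology of [3].) This graph has exactly twice as many edges as vertices.

**Lemma 5.** $G_h(\mathcal K)$ is 2-planar.

*Proof.* Let $\nu_s=(\cos(2\pi s/h),\sin(2\pi s/h),1)$, and consider the great circles $\nu_s^\perp$. No three are concurrent. For a point $x$ of the sphere, let $P(x)=\{a:\langle x,\nu_a\rangle>0\}$.

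Travelling along $\nu_s^\perp$ corresponds to rotating a half-plane about corner $s$ of a regular $h$-gon, and $P(x)$ is the set of corners in the open half-plane. So on consecutive arcs between crossings, $P(x)$ takes the values
$$\emptyset,\ \{s+1\},\ [s+1,s+2],\ \dots,\ [s+1,s-1],\ [s+2,s-1],\ \dots,\ \{s-1\}.$$
Draw $C_s$ along this circle, placing each vertex $v$ on the arc where $P=I(v)$. Every second arc receives a vertex, so every wire edge has two crossings.

The vertex $v$ borders the two convex cells on which $P=I(v)$ and $P=J(v)$. Hence $e_K$, together with $z_K$ and its edges if present, can be drawn without crossings in the cell where $P=K$. ∎

Say that a vertex $v$ of $G_h$ is *north of $s$* if $s\in I(v)$, and *south of $s$* if $s\notin J(v)$. The remaining vertices lie on $C_s$. These notions do not depend on a drawing. The following facts are immediate from the definitions.

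**(G1)** The vertices of $R_j$ north of $s$ form a path $N_j(s)$. Those south of $s$ form a path $S_j(s)$.

**(G2)** Let $\delta=\operatorname{dist}(s,t)>0$.

* If $2j\le\delta$, then $u(t,j)$ and $d(t,j)$ are both south of $s$.
* If $2j>h-\delta$, then both are north of $s$.
* If $\delta<2j\le h-\delta$, then one is north and the other is south. The north one is $u(t,j)$ if $s=t+\delta$, and $d(t,j)$ if $s=t-\delta$.

**(G3)** Wires at distance $\delta$ are joined by an edge in row $\lceil\delta/2\rceil$ and by an edge in row $r+1-\lceil\delta/2\rceil$.

**(G4)** The map $u(s,j)\leftrightarrow d(s,r+1-j)$ is an automorphism that preserves each wire and exchanges north and south.

## 4. Rigidity

Fix an arbitrary 2-plane drawing of $G_h$. All $o(\cdot)$ terms below are uniform over drawings.

Call a wire *full* if it crosses every other wire. A wire has at most $2(h-1)$ crossings. So a full wire crosses each other wire exactly twice, has no further crossings, and has exactly two crossings on each edge.

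Call $C_s$ *$p$-correct* if it is full and its sides can be labelled $+$ and $-$ so that, in rows $p,\dots,r+1-p$, all vertices north of $s$ are on the $+$ side and all vertices south of $s$ are on the $-$ side.

**Proposition 6.** If $h$ is sufficiently large, every wire is $1$-correct.

For $1\le p\le h/8$, the vertices in rows $p$ and $r+1-p$ cut $C_t$ into four paths. In cyclic order, they are:

* $B_t(p)$, on the vertices in rows at most $p$;
* $U_t(p)=u(t,p),\dots,u(t,r+1-p)$;
* $T_t(p)$, on the vertices in rows at least $r+1-p$;
* $W_t(p)=d(t,r+1-p),\dots,d(t,p)$.

**Lemma 7.** Let $1\le p\le h/8$. Suppose that $C_s$ crosses all but at most $h/100$ of the other wires. Suppose also that, for some $t$ with $0<\operatorname{dist}(s,t)<2p$, it crosses $C_t$ exactly twice, once in $B_t(p)$ and once in $T_t(p)$. Then $C_s$ is $p$-correct.

*Proof.* The paths $U_t(p)$ and $W_t(p)$ lie on opposite sides of $C_s$. By (G2), one consists of vertices north of $s$ and the other of vertices south of $s$. Label their sides $+$ and $-$ respectively. By (G1):

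> $(*)$ If $p\le j\le r+1-p$ and $R_j$ does not cross $C_s$, then $N_j(s)$ is on the $+$ side and $S_j(s)$ is on the $-$ side.

By the first hypothesis, $C_s$ has at most $h/50$ crossings with rows. So there are rows $R_j,R_{j'}$ not crossing it, with
$$p\le j<h/4<j'\le r+1-p.$$
By (G2), every other wire has a vertex in $S_j(s)$ and a vertex in $N_{j'}(s)$. By $(*)$ it therefore crosses $C_s$.

Thus $C_s$ is full, so no row crosses it. Now $(*)$ applies to every $j$ in its range. ∎

*Proof of Proposition 6.* Put $q=\lfloor h/20\rfloor$ and $p=\lfloor h/8\rfloor$.

**Step 1: all but $o(h)$ wires are $q$-correct.**

By (G3) and Lemma 4, only $o(h^2)$ pairs of wires fail to cross. So all but $o(h)$ wires satisfy the first hypothesis of Lemma 7.

There are at most $2\binom h2$ crossings between wires, and each pair crosses an even number of times. Hence the pairs crossing at least four times are no more numerous than the pairs not crossing. It follows that all but $o(h^2)$ pairs cross exactly twice.

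Now apply Lemma 4 to the paths $B_s(q)$, and separately to the paths $T_s(q)$. By (G3), for all but $o(h^2)$ pairs with $0<\operatorname{dist}(s,t)<2q$, the path $B_s(q)$ crosses $B_t(q)$ and the path $T_s(q)$ crosses $T_t(q)$.

Each $s$ belongs to $4q-2$ pairs in this distance range. So all but $o(h)$ wires also satisfy the second hypothesis of Lemma 7, with parameter $q$.

**Step 2: every wire is $p$-correct.**

Fix any $s$. The wire $C_s$ crosses every other wire that is full, so it satisfies the first hypothesis of Lemma 7. By Step 1, we can choose $q$-correct wires $C_t,C_a,C_b$, with $t\ne s$, such that
$$t=s+o(h),\qquad a=t+h/5+o(h),\qquad b=t-h/5+o(h).$$
Then $\operatorname{dist}(s,t)<2q$. Each distance from $a$ or $b$ to $s$ or $t$ is at least $2q$ and less than $2p$. Define the *sign pair* of a point off $C_a\cup C_b$ to be its sides with respect to $C_a$ and $C_b$.

By (G2), both ends of $B_s(q)$ have sign pair $(-,-)$, and both ends of $T_s(q)$ have sign pair $(+,+)$. Each of $C_a,C_b$ crosses $C_s$ exactly twice, so these crossings lie in $U_s(q)$ and $W_s(q)$. Thus all of $B_s(q)$ has sign pair $(-,-)$, and all of $T_s(q)$ has sign pair $(+,+)$.

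Again by (G2), the ends of $B_s(q)$ lie on opposite sides of $C_t$, and so do the ends of $T_s(q)$. Hence the two crossing points of $C_s$ with $C_t$ have sign pairs $(-,-)$ and $(+,+)$.

We now locate these two points on $C_t$. The wires $C_a,C_b$ cut $C_t$ into four arcs. For every $j$ with $p\le j\le r+1-p$, the vertices
$$u(t,q),\quad u(t,j),\quad u(t,r+1-q),\quad d(t,j)$$
have, by (G2), the respective sign pairs
$$(-,-),\quad(+,-),\quad(+,+),\quad(-,+).$$
So each sign pair occurs on exactly one arc. The $(+,-)$ arc contains $U_t(p)$, and the $(-,+)$ arc contains $W_t(p)$. Consequently the $(-,-)$ arc lies in $B_t(p)$ and the $(+,+)$ arc lies in $T_t(p)$.

Thus $C_s$ crosses $C_t$ once in $B_t(p)$ and once in $T_t(p)$, and Lemma 7 applies.

**Step 3: every wire is $1$-correct.**

Use the side labels from Step 2. The path $B_t(p)$ has $2p-1$ edges, and hence $4p-2$ crossings. By (G2), its ends are separated by each of the $4p-2$ wires $C_s$ with $0<\operatorname{dist}(s,t)<2p$. So it crosses each of these once, and crosses nothing else.

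Given $s$, choose $t$ at distance $r\ge2p$ from $s$. Then $B_t(p)$ lies entirely on the $-$ side of $C_s$, and it contains a vertex of $S_j(s)$ for every $j\le p$. Rows cross no wires, so all these paths $S_j(s)$ lie on the $-$ side.

For a vertex $v$, let $I'(v)$ be the set of indices $s$ such that $v$ lies on the $+$ side of $C_s$. We have just shown that $I'(v)\subseteq I(v)$ in rows $j\le p$.

For $j\le p$, the subpath of $B_t(p)$ between $v=u(t,j)$ and $w=d(t,j)$ crosses $4j-2$ different wires, once each. Each of these wires has $v$ or $w$ on its $+$ side. Therefore
$$|I'(v)|+|I'(w)|\ge4j-2=|I(v)|+|I(w)|.$$
Hence $I'=I$ in all rows $j\le p$. The rows $j\ge r+1-p$ are symmetric by (G4). ∎

## 5. Proof of Theorem 1

We show that $G_h(\mathcal K)$ is maximal 2-planar for all large odd $h$ and all $\mathcal K$. Suppose that $x,y$ are distinct nonadjacent vertices and that $G_h(\mathcal K)+xy$ has a 2-plane drawing.

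Apply Proposition 6 to the subdrawing of $G_h$. Every wire edge already has two crossings with wires. So neither $xy$ nor any edge at a vertex $z_K$ crosses a wire.

Set $I(z_K)=J(z_K)=K$. For each $s$, at least one end $v$ of $e_K$ is not on $C_s$, and $z_K$ lies on the same side of $C_s$ as $v$. This is the $+$ side exactly when $s\in K$.

Thus every vertex $v$ of $G_h(\mathcal K)$ is on the $+$ side of $C_s$ for $s\in I(v)$, and on the $-$ side for $s\notin J(v)$. Since $xy$ crosses no wire,
$$I(x)\subseteq J(y)\qquad\text{and}\qquad I(y)\subseteq J(x).$$
There are three cases.

* If $x=z_K$ and $y=z_L$, then $K=L$, so $x=y$.
* If $x=z_K$ and $y\in G_h$, then $K$ equals $I(y)$ or $J(y)$. So $y$ is an end of $e_K$ and is adjacent to $x$.
* If $x,y\in G_h$, comparing sizes shows that they lie in the same row. Either $I(x)=I(y)$, or $J(x)=I(x)\cup I(y)=J(y)$. In both cases they are adjacent.

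Each case is a contradiction, so $G_h(\mathcal K)$ is maximal 2-planar.

As $\mathcal K$ varies, the number of vertices takes every value from $h(h-1)$ to $2h(h-1)$. These ranges overlap for consecutive odd $h\ge7$. Hence $m_2(n)\le2n$ for all large $n$. The reverse inequality, for all $n\ge5$, is [3, Theorem 1]. Taking $\mathcal K=\emptyset$ gives the 4-regular examples. ∎

## 6. Upper bounds for k ≥ 3

Fix $k\ge3$. We first build a path that no outside edge can cross, using the standard device of replacing edges by many parallel paths.

Take the cube graph on $\{0,1\}^3$, and put $x=000$, $w=110$ and $y=101$. Form a *gadget* as follows.

1. Replace each cube edge by more than $k(4k+24)$ paths of length two.
2. Add the *spine* $xwy$.
3. Add $k$ *probe* paths of length two from $100$ to $010$, and another $k$ from $100$ to $111$.

**Lemma 8.** A gadget has a $k$-plane drawing with $x$ and $y$ on a common face. In every $k$-plane drawing of a gadget, each spine edge has $k$ crossings with probes.

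*Proof.* Each spine edge is a diagonal of a cube face, and $k$ probes join the other two corners of that face. The vertices $x,y$ lie on a third face. This gives the required drawing.

Now take any $k$-plane drawing. The spine and probes have $4k+2$ edges. For each of the twelve cube edges in turn, choose a replacement path that crosses none of these edges and no previously chosen path. This is possible because at most $k(4k+2+22)$ paths are excluded at any step.

The chosen paths contain a plane drawing of the cube that is crossed by neither spine nor probes. The cube has a unique embedding, and opposite corners of a face share no other face. So each spine edge lies in the same face as its $k$ probes. Their ends alternate, so it crosses all of them. ∎

**The construction.** For $t>k$, draw the $2t$ segments $\{i\}\times[0,t+1]$ and $[0,t+1]\times\{j\}$, where $1\le i,j\le t$. Make them into paths, again called *wires*, by placing vertices at their ends and at the following points of $Q=[1,t]^2$:
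$$(i,j+\tfrac12)\ \text{ if } i-j\equiv1\pmod k,\qquad (i+\tfrac12,j)\ \text{ if } i-j\equiv2\pmod k .$$
The first and last edges of each wire have at most $k$ crossings. All its other edges have exactly $k$.

Next to each wire end $z$, put vertices $z^-$ and $z^+$ on the boundary of $[0,t+1]^2$, one on each side of $z$. Add *caps*, which are paths of length two from $z^-$ to $z^+$ crossing the edge at $z$ once, until that edge has exactly $k$ crossings.

Form a wheel whose rim passes through the $12t$ boundary vertices in order and whose hub lies outside the square. Replace each wheel edge $xy$ by a gadget. By Lemma 8, the resulting graph $H$ is $k$-planar. It has $2t^2/k+O_k(t)$ vertices.

Given a large $n$, choose the largest $t$ for which $H$, built with smallest gadgets, has at most $n$ vertices. Reach exactly $n$ vertices by adding $O_k(t)$ further replacement paths to one gadget. Then $t=O_k(\sqrt n)$. Let $G$ be any maximal $k$-planar supergraph of $H$ on the same vertex set, and fix a $k$-plane drawing of $G$.

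**The grid is forced.** By Lemma 8, the spines form a plane subdivided wheel that no wire or cap crosses. Two nonconsecutive rim vertices share only one face of this wheel, namely the disc bounded by the rim. So all wires and caps lie in that disc.

Since their ends alternate, each wire crosses all $t$ perpendicular wires and all its own caps. This exhausts its capacity of $k$ crossings per edge. Each of these crossings therefore occurs exactly once, and the wire has no others.

In particular, the wires are simple arcs and parallel wires are disjoint, so they form a grid homeomorphic to the original one. A cap at $z$ cannot cross the first perpendicular wire met from $z$, so it crosses its own wire before that point. As every wire edge has exactly $k$ crossings, each wire vertex lies on its original grid segment. No gadget or cap enters the region corresponding to $Q$, which we also call $Q$.

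**Counting edges.** An edge of $G$ not in $H$ crosses no wire. If it has an endpoint in the interior of $Q$, it therefore joins two vertices on the boundary of one unit square of $Q$. The square $[i,i+1]\times[j,j+1]$ has a vertex on its right, left, bottom or top side exactly when $i-j$ is congruent modulo $k$ to $0$, $1$, $2$ or $3$, respectively.

* For $k\ge4$, no square has two vertices, so there are no such edges.
* For $k=3$, only squares with $i-j\equiv0$ have two vertices, and each vertex lies on at most one such square. So these edges form a matching, and there are at most $n/2$ of them.

The wires have at most $n$ edges. All remaining edges join two of the $O_k(t)$ vertices outside the interior of $Q$. There are $O_k(t)$ such edges, since greedy colouring splits any $k$-plane drawing into $k+1$ plane drawings.

So $G$ has at most $n+O_k(\sqrt n)$ edges if $k\ge4$, and at most $\frac32n+O(\sqrt n)$ edges if $k=3$. Together with connectivity, this proves Theorem 2 and the upper bound in Theorem 3. ∎

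## 7. The lower bound for k = 3

Call a 3-plane drawing *minimal* if it has the fewest crossings among all 3-plane drawings of its graph. In a minimal drawing, any two edges have at most one common point, counting endpoints [5, Lemma 1.1]. Property (F) and several local redrawings below adapt arguments from [3].

Let $G$ be maximal 3-planar with $n\ge4$ vertices and $m$ edges. Recall that $G$ is connected.

### Removing ornaments

An *ornament* is either a vertex of degree one, or a pair of adjacent degree-two vertices with a common neighbour. Its *host* is its unique outside neighbour. As $n\ge4$, no host belongs to an ornament. Let $G'$ be obtained by deleting all ornaments. From now on, "host" means a host in $G$.

In any 3-plane drawing of $G'$, an ornament can be reinserted without crossings in any angle at its host. Maximality of $G$ thus has three consequences: each host has only one ornament, no host shares a face with another vertex, and $G'$ is maximal 3-planar. In particular $G'$ has at least two vertices. An edge whose ends share a face can be redrawn without crossings, so every minimal drawing of $G'$ satisfies:

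> **(F)** Two distinct vertices on a common face are joined by an uncrossed edge, and neither is a host.

The graph $G'$ has no ornament of its own. Such an ornament would be uncrossed in a minimal drawing. By (F) its vertices would not be hosts, so it would already be an ornament of $G$. Hence $G'$ has minimum degree at least two. All degrees below are taken in $G'$.

### Local structure

Fix a minimal drawing of $G'$ with as few uncrossed edges as possible.

If the two edges at a degree-two vertex have at most three crossings in total, we can *slide* the vertex along them and retain a minimal drawing. Call a degree-two vertex *light* if it has an uncrossed edge. Its other edge has at most one crossing, since otherwise sliding would reduce the number of uncrossed edges. Call a vertex *lonely* if all its edges are crossed. Hosts are lonely by (F).

Consider the end of a crossed edge $e$ at a vertex $v$. Let $\chi$ be the first crossing from $v$, and let $f$ be the edge crossed there. Call this end *paired* if $\chi$ is also the first crossing of $f$ from an endpoint $w$, called a *partner*. In that case the end of $f$ at $w$ is also paired, and $vw$ is an uncrossed edge by (F). So lonely vertices have no paired ends. If the end is not paired, then $\chi$ is the middle one of three crossings of $f$.

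**(a) No edge incident to a light vertex has a paired end.**

Let $z$ be light, with $za$ uncrossed and $zb$ crossed once, at $\chi$. If $\chi$ were the first crossing of the other edge from some vertex $w$, then (F) would give $w=a$. After sliding $z$ across $\chi$, it would give $w=b$, a contradiction.

**(b) No neighbour of a light vertex is a host or is light.**

Sliding can make either edge at a light vertex uncrossed, so (F) excludes hosts. Suppose $z,z'$ are adjacent and light, with other neighbours $a,b$ respectively. The curve $azz'b$ has at most two crossings, and by (a) it does not cross itself. Slide $z'$ and then $z$ close to $b$. Now $z$ and $b$ share a face, so $a=b$ by (F). Thus $z,z'$ form an ornament of $G'$, a contradiction.

**(c) If a degree-three vertex $v$ has two paired ends, then their common partner $w$ has degree at least four.**

The partner is common because $v$ has only one uncrossed edge. Let the crossed edges $e_1,e_2$ at $v$ first cross the edges $f_1,f_2$ from $w$. Suppose $\deg w=3$. Exchange the positions of $v$ and $w$, and exchange the initial segments of $e_i$ and $f_i$ for $i=1,2$. The two crossings become tangencies, which can be pulled apart. This contradicts minimality.

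**(d) A degree-three vertex $v$ with a light neighbour $z$ has no other light neighbour and no paired end.**

Slide $z$ so that $vz$ is uncrossed. By (a), paired ends remain paired. If $z'$ were another light neighbour, we could slide it in the same way. Then $z,z'$ would share a face, contradicting (F) and (b).

Suppose the end of an edge $e$ at $v$ is paired, through a crossing $\chi$ with an edge $f$ from $w$. By (a), $w\ne z$. Both $vz$ and $vw$ are uncrossed, so $z$ is adjacent to $w$ by (F). Redraw the triangle $wvz$ very close to $w$, and route $e$ alongside $f$ up to $\chi$, on the side where $e$ continues. This removes $\chi$ and adds no crossing, a contradiction.

**(e) The number of paired ends is at least $2\sum_{v\text{ lonely}}\deg v$.**

Choose a lonely vertex $v$, an edge at $v$, and one of the two sides of that edge. Walk from $v$ along the corresponding face boundary. At the first crossing, we turn onto another edge at its middle crossing. The next crossing on this edge is the first crossing of the end toward which we are heading. If that end is paired, stop. Otherwise we again turn onto an edge at its middle crossing, and repeat.

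The face boundary eventually returns to a vertex, so the process stops at a paired end, before meeting any vertex. At the final crossing, one branch of the crossing edge leads directly to a partner $w$. The face boundary does not turn onto this branch. If it did, (F) would force $w=v$, because $v$ is lonely, whereas $v$ has no paired end.

So the paired end determines the last segment of the walk, its direction, and the side being followed. Tracing the face boundary backward to the first vertex recovers the initial choice. The assignment is therefore injective, which proves (e).

### Discharging

Give each vertex $v$ of $G'$ the charge $3\deg v-8$, and apply three rules.

1. Each vertex pays $1$ into a pool for each of its paired ends. Each lonely vertex $v$ takes $2\deg v$ from the pool.
2. Each light vertex takes $1$ from each neighbour.
3. Each degree-three vertex with two paired ends takes $1$ from its partner, along their uncrossed edge.

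By (e), the pool ends with nonnegative charge. By (a), a vertex pays at most $1$ for each incident edge. We check the final charges.

* A lonely vertex of degree $d\ge2$ ends with at least $4d-8\ge0$. A host pays nothing, by (b), and ends with $5d-8\ge2$.
* A light vertex pays nothing, by (a)–(c), and ends with $0$.
* A degree-three vertex that is not lonely starts with $1$. By (c) and (d), it pays at most $1$, unless it has two paired ends. In that case it pays $2$ and receives $1$.
* A vertex of degree $d\ge4$ ends with at least $2d-8\ge0$.

Hence $6|E(G')|-8|V(G')|$ is at least twice the number of hosts. Restoring an ornament changes this quantity by $-2$ if it is a single vertex, and by $+2$ if it is a pair. Each host has exactly one ornament, so $6m-8n\ge0$. This completes the proof of Theorem 3. ∎
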